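\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}^d}
\newcommand{\dZ}{\mathbb{Z}^d}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\si}{\mathtt{S}}
\newcommand{\AS}{\operatorname{\mathsf{AS}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\wh}{\widehat}
\newcommand{\mr}{\mathring}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\imply}{$\Rightarrow$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[From Homogeneous to Nonhomogeneous Wavelets and Framelets]{Short Proofs of the Links between Homogeneous and Nonhomogeneous Wavelets and Framelets}
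\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Han determined how homogeneous framelets, tight framelets, dual framelets and Riesz wavelets are linked to nonhomogeneous ones with the refinable structure. We give short proofs of his four theorems, using neither quasi-affine systems nor decompositions of matrices of measurable functions. For framelets, the new generators are the images of a fixed set under one operator that commutes with integer shifts, and Han's summability hypothesis is not needed. For wavelets, the dimension formula and the number of generators both come from the trace of one two-scale identity.
\end{abstract}

\keywords{Homogeneous and nonhomogeneous affine systems, refinable structure, shift-invariant spaces, shorted operator, dimension function}
\subjclass[2020]{42C40, 42C15}
\maketitle

\section{Introduction and Motivations}

A homogeneous affine system uses all scales. A nonhomogeneous one stops at a coarsest scale, where the shifts of a few extra functions stand in for everything below. Systems of the second kind are closely tied to refinable functions and filter banks, so one would like to know when a system of the first kind comes from one of them. In this paper we simplify the proofs of the answers obtained by Han \cite{han17}.

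We first fix the notation. Throughout, $\dm$ is a $d\times d$ integer matrix whose eigenvalues all have modulus greater than one, $m:=|\det(\dm)|\ge2$, and $L_2:=L_2(\dR)$. The unitary operators $T_yf:=f(\cdot-y)$, $y\in\dR$, and $Df:=m^{1/2}f(\dm\cdot)$ satisfy
\begin{equation}\label{TD}
T_yD=DT_{\dm y}.
\end{equation}
By \emph{shifts} we mean the $T_k$ with $k\in\dZ$. Sets of generators are countable and, as in \cite{han12}, are counted with multiplicity; they may contain $0$. Put $E(\Phi):=\{T_k\phi: k\in\dZ,\phi\in\Phi\}$ and
\[
\AS_+(\Psi):=\bigcup_{j\ge0}D^jE(\Psi),\qquad \AS_-(\Psi):=\bigcup_{j<0}D^jE(\Psi).
\]
The closed linear spans of these three systems are $\si(\Phi)$, $\V_+(\Psi)$ and $\V_-(\Psi)$. The \emph{homogeneous} and the \emph{nonhomogeneous affine system} are
\[
\AS(\Psi):=\AS_-(\Psi)\cup\AS_+(\Psi),\qquad \AS_0(\Phi;\Psi):=E(\Phi)\cup\AS_+(\Psi).
\]
We call $\{\Phi;\Psi\}$ a \emph{framelet}, a \emph{tight framelet} or a \emph{Riesz wavelet} if $\AS_0(\Phi;\Psi)$ is, respectively, a frame, a frame with both bounds equal to $1$, or a Riesz basis of $L_2$. A pair $(\{\tilde\Phi;\tilde\Psi\},\{\Phi;\Psi\})$ is a \emph{dual framelet} or a \emph{biorthogonal wavelet} if its two systems are dual frames or dual Riesz bases. The word \emph{homogeneous} signals the same notions for $\AS(\Psi)$ and $\AS(\tilde\Psi)$. The \emph{refinable structure} is the inclusion
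\begin{equation}\label{ref}
\si(\Phi)\cup\si(\Psi)\subseteq D\si(\Phi).
\end{equation}
Let $\phi$ and $\psi$ be the column vectors listing $\Phi$ and $\Psi$, and let $\wh f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$. For finite $\Phi$, a function $f\in L_2$ lies in $\si(\Phi)$ exactly when $\wh f=\wh\theta\,\wh\phi$ for a row $\wh\theta$ of $2\pi\dZ$-periodic measurable functions \cite{bdr94}. Thus \eqref{ref} means $\wh\phi(\dm^\tp\cdot)=\wh a\,\wh\phi$ and $\wh\psi(\dm^\tp\cdot)=\wh b\,\wh\phi$ for periodic measurable matrices $\wh a,\wh b$. The inclusions in the theorems below can be read in the same way.

Homogeneous tight and dual framelets built from refinable functions were linked to nonhomogeneous ones in \cite{ams14,aps16}, and homogeneous Riesz wavelets were related to multiresolution analysis in \cite{bow03,kkl01,lem94,ltw01}. Han's main results are Theorems~3.5, 3.6, 4.4 and~5.3 of \cite{han17}, and we know of no other proofs of them in this generality. His arguments for framelets use a Schur decomposition for matrices of measurable functions and the equivalence of affine and quasi-affine frames \cite{css98,rs97}. His argument for wavelets uses that equivalence again, together with the structure theorems for nonhomogeneous Riesz wavelets in \cite{han12}.

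We prove all four theorems without these tools, as Theorems~\ref{thm:f}, \ref{thm:tf}, \ref{thm:df} and~\ref{thm:w}. For framelets, the frame operator of the negative scales is bounded above by an explicit operator that commutes with shifts, and the square root of this operator produces the generators. For dual framelets the operator of the negative scales already commutes with shifts. In both cases the hypotheses $\sum\|\psi\|^2<\infty$ and $\sum\|\tilde\psi\|^2<\infty$ of \cite{han17} can be dropped. For wavelets, everything is read off from the projection $Q$ onto $\V_-(\Psi)$ along $\V_+(\Psi)$. Besides elementary Hilbert space theory, we quote only the basic facts on shift-invariant spaces in Section~2 and, for item (iii) of Theorem~\ref{thm:f}, the matrix Fej\'er--Riesz theorem. The quasi-affine identity in the intermediate Propositions~3.3 and~4.3 of \cite{han17} is not part of the four theorems, and we neither use nor reprove it.

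The devices we use have precedents. The operator in Proposition~\ref{prop:short} is Krein's shorted operator \cite{at75,krein47}. Completing a pair of Bessel systems with the identity minus their mixed frame operator is a known technique \cite{ckk13}. Projections commuting with shifts were used to recover a multiresolution analysis by Lemari\'e-Rieusset \cite{lem94}. Trace descriptions of the dimension function appear in \cite{br03,dut04,rs03}; the one in \cite{rs03} covers dual frames and works with the shift-invariant system generated by the negative dilates.

The paper is organized as follows. Section~2 contains the background and two lemmas. Framelets and tight framelets are treated in Section~3, dual framelets in Section~4, and wavelets in Section~5. Each of the last three sections depends only on Section~2.

\section{Auxiliary Facts on Shifts and Frame Operators}

This section collects what is common to all the proofs. Write $\tau f(\xi):=\{\wh f(\xi+2\pi k)\}_{k\in\dZ}$ and $[\wh f,\wh g](\xi):=\la\tau f(\xi),\tau g(\xi)\ra_{l_2}$. Then
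\begin{equation}\label{bracket}
[\wh f,\wh g]\in L_1(\mathbb T^d)\ \text{ has the Fourier series }\ \sum_{k\in\dZ}\la f,T_kg\ra e^{-ik\cdot\xi},
\end{equation}
and its norm (for the normalized measure) is at most $\|f\|\|g\|$. For a shift-invariant space $S=\si(\Phi)$, let $S(\xi)$ be the closed span of $\{\tau\phi(\xi):\phi\in\Phi\}$ and put $\dim_S(\xi):=\dim S(\xi)$. The following facts are standard; see \cite[Proposition~1.5, Theorems~2.3 and~3.3]{bow00} and \cite{bdr94}.
\begin{enumerate}
\item[(S1)] $f\in S$ if and only if $\tau f(\xi)\in S(\xi)$ a.e. Hence $\dim_S\le\#\Phi$ a.e.\ whenever $S\subseteq\si(\Phi)$.
\item[(S2)] If $E(\Phi)$ is a Riesz basis of $S$, then $\dim_S=\#\Phi$ a.e.
\item[(S3)] There is $\Lambda\subset S$ such that $E(\Lambda)$ is a frame of $S$ with both bounds $1$ and $\sum_{\varphi\in\Lambda}[\wh\varphi,\wh\varphi]=\dim_S$ a.e. If $\dim_S\le r<\infty$ a.e., one can take $\#\Lambda=r$. If $\dim_S=r$ a.e., then $E(\Lambda)$ is an orthonormal basis of $S$ for this choice.
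\end{enumerate}
Fact (S3) is the Gram--Schmidt process in each fiber $S(\xi)$. We call such a set $\Lambda$ a \emph{Parseval generator} of $S$. By (S1) and (S3), the least number $\len(S)$ of generators of $S$ is the essential supremum of $\dim_S$.

Two generating sets will recur. With $\gamma$ running through representatives of $\dZ/\dm\dZ$, let
\[
\Phi^\uparrow:=\{DT_\gamma\phi:\gamma,\ \phi\in\Phi\},\qquad H:=\{m^{-j}\psi(\dm^{-j}\cdot): j\in\N,\ \psi\in\Psi\},
\]
and define $\tilde H$ from $\tilde\Psi$ in the same way. By \eqref{TD}, $DE(\Phi)=E(\Phi^\uparrow)$, and $\si(H)$ is the smallest shift-invariant space containing $\V_-(\Psi)$. Iterating \eqref{ref} gives $D^{-j}\si(\Psi)\subseteq\si(\Phi)$ for all $j\in\N$. Therefore \eqref{ref} with $\#\Phi=r$ implies
\begin{equation}\label{conseq}
\V_-(\Psi)\subseteq\si(H)\subseteq\si(\Phi),\qquad \len(\si(H))\le r,\qquad \len(\si(\Psi))\le rm.
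\end{equation}

The \emph{mixed frame operator} of two Bessel systems $\{x_i\}$ and $\{y_i\}$ is $f\mapsto\sum_i\la f,x_i\ra y_i$. If it equals $I$, then the two systems are dual frames, since the lower bounds follow from the Cauchy--Schwarz inequality. We denote the mixed frame operator of $E(\Psi),E(\tilde\Psi)$ by $F_{\Psi,\tilde\Psi}$. Those of $\AS_\pm(\Psi),\AS_\pm(\tilde\Psi)$ are then the strongly convergent sums
\begin{equation}\label{Fpm}
F^+_{\Psi,\tilde\Psi}=\sum_{j\ge0}D^jF_{\Psi,\tilde\Psi}D^{-j},\qquad F^-_{\Psi,\tilde\Psi}=\sum_{j<0}D^jF_{\Psi,\tilde\Psi}D^{-j}.
\end{equation}
When $\tilde\Psi=\Psi$ we write $F_\Psi$ and $F^\pm_\Psi$. These operators are positive, with kernels $\si(\Psi)^\perp$ and $\V_\pm(\Psi)^\perp$. Since each shift permutes $E(\Psi)$ and $\AS_+(\Psi)$, the operators $F_{\Psi,\tilde\Psi}$ and $F^+_{\Psi,\tilde\Psi}$ commute with shifts.

Our first lemma turns operators into generators.

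\begin{lemma}\label{lem:gen}
Let $\Lambda$ be a Parseval generator of $S$, and let $P$ be the orthogonal projection onto $S$.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are bounded operators on $L_2$ that commute with shifts on $S$, then $E(A\Lambda)$ and $E(B\Lambda)$ are Bessel systems and $F_{A\Lambda,B\Lambda}=BPA^*$.
\item[(b)] If $G\ge0$ is bounded, commutes with shifts and vanishes on $S^\perp$, then $\Phi:=G^{1/2}\Lambda$ satisfies $\Phi\subset S$ and $F_\Phi=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from $E(A\Lambda)=AE(\Lambda)$, $E(B\Lambda)=BE(\Lambda)$ and $F_\Lambda=P$. For (b), take $A=B=G^{1/2}$. This operator commutes with shifts and satisfies $G^{1/2}P=G^{1/2}=PG^{1/2}$.
\end{proof}

The passage from nonhomogeneous to homogeneous systems is known \cite[Proposition~4 and Theorem~6]{han12}, and we include its proof. For finite $\Phi$, the function $p_\Phi:=\sum_{g\in E(\Phi)}|g|^2$ is periodic and locally integrable, and for measurable $K\subset\dR$,
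\begin{equation}\label{local}
\sum_{g\in D^{-j}E(\Phi)}\int_K|g|^2=\int_{\dm^{-j}K}p_\Phi.
\end{equation}

\begin{lemma}\label{lem:hom}
Let $\Phi$ be finite. If $\AS_0(\Phi;\Psi)$ is a frame of $L_2$ with bounds $C_1,C_2$, or a Riesz basis of $L_2$, then so is $\AS(\Psi)$.
\end{lemma}

\begin{proof}
The system $D^{-n}\AS_0(\Phi;\Psi)$ has the same bounds. It consists of $D^{-n}E(\Phi)$ and the scales $j\ge-n$ of $\AS(\Psi)$. If $f$ vanishes outside a ball $K$, then by \eqref{local} the first part contributes at most $\|f\|^2\int_{\dm^{-n}K}p_\Phi$ to the frame sum, and this tends to $0$ as $n\to\infty$. So $\AS(\Psi)$ satisfies the frame inequalities on a dense subspace, hence on $L_2$. In the Riesz case, $\AS(\Psi)$ is therefore complete. It satisfies the Riesz inequalities because each of its finite subsets lies in some $D^{-n}\AS_0(\Phi;\Psi)$.
\end{proof}

\section{From Homogeneous Framelets to Nonhomogeneous Framelets}

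In this section we replace all the negative scales of a homogeneous framelet by the shifts of finitely many functions.

\begin{prop}\label{prop:short}
Let $\Psi$ be a homogeneous framelet with bounds $C_1,C_2$, and let $\len(\si(H))\le r<\infty$. Then there is $\mr\Phi$ with $\#\mr\Phi=r$ and $\si(\mr\Phi)=\si(H)$ such that $\{\mr\Phi;\Psi\}$ is a framelet with bounds $C_1,C_2$.
\end{prop}

\begin{proof}
Put $S:=\si(H)$. By assumption, $C_1I\le F^-_\Psi+F^+_\Psi\le C_2I$. Hence $R:=(C_2I-F_\Psi^+)^{1/2}$ commutes with shifts and $F^-_\Psi\le R^2$. Let $\Pi$ be the orthogonal projection onto the shift-invariant space $(R(S^\perp))^\perp$, and set
\[
G:=R\,\Pi R.
\]
Then $G$ commutes with shifts, vanishes on $S^\perp$, and satisfies $G\le R^2$. Since $F^-_\Psi$ also vanishes on $S^\perp$,
\[
\la Gf,f\ra=\inf_{g\in S^\perp}\|R(f-g)\|^2\ge\inf_{g\in S^\perp}\la F^-_\Psi(f-g),f-g\ra=\la F^-_\Psi f,f\ra.
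\]
Thus $F^-_\Psi\le G\le C_2I-F^+_\Psi$, and so $C_1I\le G+F^+_\Psi\le C_2I$. Lemma~\ref{lem:gen}(b) provides $\mr\Phi\subset S$ with $\#\mr\Phi=r$ and $F_{\mr\Phi}=G$. Finally, $F^-_\Psi\le F_{\mr\Phi}$ gives $\V_-(\Psi)\subseteq\si(\mr\Phi)$, whence $\si(\mr\Phi)=S$.
\end{proof}

We can now prove \cite[Theorem~3.5]{han17}.

\begin{theorem}\label{thm:f}
Let $\#\Phi=r<\infty$, and let $\Psi$ be a homogeneous framelet with bounds $C_1,C_2$ that satisfies \eqref{ref}. Then there are $\mr\Phi,\mr\Psi\subset L_2$ with $\#\mr\Phi=r$ and $\#\mr\Psi=s:=rm$ such that
\begin{enumerate}
\item[(i)] $\{\mr\Phi;\Psi\}$ and $\{\mr\Phi;\mr\Psi\}$ are framelets and $\mr\Psi$ is a homogeneous framelet, all with bounds $C_1,C_2$;
\item[(ii)] $\si(\mr\Phi)\subseteq\si(\Phi)$ and $\si(\mr\Psi)\subseteq D\si(\Phi)$;
\item[(iii)] if $d=1$, $\Psi$ is finite and $\wh b$ consists of trigonometric polynomials, then one can arrange that $\wh{\mr\psi}(\dm\cdot)=\wh{\mr b}\,\wh\phi$ for an $s\times r$ matrix $\wh{\mr b}$ of trigonometric polynomials. The elements of $\mr\Psi$ then have compact support if those of $\Phi$ do.
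\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{conseq}, Proposition~\ref{prop:short} gives $\mr\Phi\subset\si(\Phi)$. By \eqref{conseq} and Lemma~\ref{lem:gen}(b) with $G=F_\Psi$, there is $\mr\Psi\subset\si(\Psi)$ with $\#\mr\Psi=s$ and $F_{\mr\Psi}=F_\Psi$. By \eqref{Fpm}, replacing $\Psi$ by $\mr\Psi$ changes no frame operator. This proves (i) and (ii).

For (iii) we follow \cite{han17} and choose $\mr\Psi$ differently. Let $\eta$ be the vector listing the $s$ elements of $\Phi^\uparrow$. Each element of $\Psi$ is a finite linear combination of $DE(\Phi)=E(\Phi^\uparrow)$, so $\wh\psi=\Theta\wh\eta$ for a matrix $\Theta$ of trigonometric polynomials. The matrix Fej\'er--Riesz theorem \cite{ros68} states that a square matrix of trigonometric polynomials in one variable that is positive semidefinite everywhere equals $v^*v$, for a matrix $v$ of trigonometric polynomials of the same size. Write $\Theta^*\Theta=v^*v$ and put $\wh{\mr\psi}:=v\wh\eta$. Then $\|\Theta[\wh\eta,\wh f]\|_{l_2}=\|v[\wh\eta,\wh f]\|_{l_2}$ a.e.\ for each $f\in L_2$, so $F_{\mr\Psi}=F_\Psi$ by \eqref{bracket} and Parseval's identity. Hence (i) still holds. The elements of $\mr\Psi$ are finite linear combinations of $DE(\Phi)$, which gives (ii) and (iii).
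\end{proof}

For tight framelets, \eqref{ref} need not be assumed. This is \cite[Theorem~3.6]{han17}.

\begin{theorem}\label{thm:tf}
Let $\Psi\subset L_2$ satisfy $r:=\len(\si(H))<\infty$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\Psi$ is a homogeneous tight framelet.
\item[(2)] There is a tight framelet $\{\Phi;\Psi\}$ with $\#\Phi=r$ and $\si(\Phi)=\si(H)$.
\item[(3)] There is a tight framelet $\{\Phi;\mr\Psi\}$ with $\#\Phi=r$, $\#\mr\Psi=rm$, $\mr\Psi\subset\si(\Psi)$, and, for all $f\in L_2$ and $j\in\Z$,
\[
\sum_{g\in D^jE(\mr\Psi)}|\la f,g\ra|^2=\sum_{g\in D^jE(\Psi)}|\la f,g\ra|^2.
\]
\end{enumerate}
Any $\Phi$ as in (2) can be used in (3).
\end{theorem}

\begin{proof}
(1)\imply(2) is Proposition~\ref{prop:short} with $C_1=C_2=1$.

(2)\imply(3). Conjugating $F_\Phi+F^+_\Psi=I$ by $D$ and subtracting gives $F_\Phi+F_\Psi=DF_\Phi D^{-1}$. Comparing kernels yields \eqref{ref}. By \eqref{conseq} and Lemma~\ref{lem:gen}(b), there is $\mr\Psi\subset\si(\Psi)$ with $\#\mr\Psi=rm$ and $F_{\mr\Psi}=F_\Psi$.

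(3)\imply(1). The identity in (3) shows that $\{\Phi;\Psi\}$ is a tight framelet, and Lemma~\ref{lem:hom} applies.
\end{proof}

\section{From Homogeneous Dual Framelets to Nonhomogeneous Dual Framelets}

In this section we prove \cite[Theorem~4.4]{han17}.

\begin{theorem}\label{thm:df}
Let $\#\Phi=r<\infty$, and let $(\tilde\Psi,\Psi)$ be a homogeneous dual framelet such that $\Phi$ and $\Psi$ satisfy \eqref{ref}. Then there are sets $\mr\Phi$ and $\tilde{\mr\Phi}\subset\si(\tilde H)$ of $r$ elements, and sets $\mr\Psi$ and $\tilde{\mr\Psi}\subset\si(\tilde\Psi)$ of $rm$ elements, such that
\begin{enumerate}
\item[(i)] $(\{\tilde{\mr\Phi};\tilde\Psi\},\{\mr\Phi;\Psi\})$ and $(\{\tilde{\mr\Phi};\tilde{\mr\Psi}\},\{\mr\Phi;\mr\Psi\})$ are dual framelets, and $(\tilde{\mr\Psi},\mr\Psi)$ is a homogeneous dual framelet;
\item[(ii)] $\si(\mr\Phi)\subseteq\si(\Phi)$ and $\si(\mr\Psi)\subseteq D\si(\Phi)$;
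\item[(iii)] if a finite set $\tilde\Phi$ satisfies $\si(\tilde\Phi)\cup\si(\tilde\Psi)\subseteq D\si(\tilde\Phi)$, then $\si(\tilde{\mr\Phi})\subseteq\si(\tilde\Phi)$ and $\si(\tilde{\mr\Psi})\subseteq D\si(\tilde\Phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $N:=F^-_{\Psi,\tilde\Psi}=I-F^+_{\Psi,\tilde\Psi}$ commutes with shifts, vanishes on $\si(H)^\perp$, and maps into $\si(\tilde H)$. Using \eqref{conseq}, let $\mr\Phi$ be a Parseval generator of $\si(H)$ with $r$ elements, and put $\tilde{\mr\Phi}:=N\mr\Phi$. By Lemma~\ref{lem:gen}(a), $F_{\mr\Phi,\tilde{\mr\Phi}}=N$. So the first pair in (i) is a dual framelet.

Let $C$ and $\tilde C$ be the analysis operators of $E(\Psi)$ and $E(\tilde\Psi)$, so that $F_{\Psi,\tilde\Psi}=\tilde C^*C$. Take the polar decomposition $C=UA$, where $A=F_\Psi^{1/2}$, and set $B:=\tilde C^*U$. Both $A$ and $BA=F_{\Psi,\tilde\Psi}$ commute with shifts. Hence $B$ commutes with shifts on the closure of the range of $A$, which is $\si(\Psi)$. Let $\Lambda$ be a Parseval generator of $\si(\Psi)$ with $rm$ elements, and put $\mr\Psi:=A\Lambda\subset\si(\Psi)$ and $\tilde{\mr\Psi}:=B\Lambda\subset\si(\tilde\Psi)$. With $P$ the orthogonal projection onto $\si(\Psi)$, Lemma~\ref{lem:gen}(a) gives
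\[
F_{\mr\Psi}=F_\Psi,\qquad F_{\tilde{\mr\Psi}}=\tilde C^*UPU^*\tilde C\le F_{\tilde\Psi},\qquad F_{\mr\Psi,\tilde{\mr\Psi}}=BPA=F_{\Psi,\tilde\Psi}.
\]
By \eqref{Fpm}, replacing $(\tilde\Psi,\Psi)$ by $(\tilde{\mr\Psi},\mr\Psi)$ keeps all the systems Bessel and leaves their mixed frame operators unchanged. This proves (i). Items (ii) and (iii) follow from \eqref{ref} and \eqref{conseq}, applied to $\Phi,\Psi$ and to $\tilde\Phi,\tilde\Psi$.
\end{proof}

\section{From Homogeneous Wavelets to Nonhomogeneous Wavelets}

In this section $\Psi$ has $s<\infty$ elements, and we abbreviate $V:=\V_-(\Psi)$ and $W:=\V_+(\Psi)$. If $\Psi$ is a homogeneous Riesz wavelet, then $V$ and $W$ are complementary closed subspaces of $L_2$. In that case $Q$ denotes the projection onto $V$ along $W$. For $\psi\in\Psi$, we let $\tilde\psi$ be the unique function with $\la\tilde\psi,\psi\ra=1$ that is orthogonal to the rest of $\AS(\Psi)$. Since $W$ is always shift-invariant, $Q$ commutes with shifts as soon as $V$ is shift-invariant.

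We begin with a known criterion \cite{kkl01,ltw01} and its usual proof.

\begin{lemma}\label{lem:dual}
Let $\Psi$ be a homogeneous Riesz wavelet. The dual basis of $\AS(\Psi)$ is $\AS(\tilde\Psi)$ if and only if $V$ is shift-invariant.
\end{lemma}

\begin{proof}
If the dual basis is $\AS(\tilde\Psi)$, then $V=\V_+(\tilde\Psi)^\perp$ is shift-invariant. Conversely, let $V$ be shift-invariant. Each $T_k$ preserves $V$ and permutes $\AS_+(\Psi)$, so $T_k\tilde\psi$ is the element dual to $T_k\psi$. As $D$ permutes $\AS(\Psi)$, the element dual to $D^jT_k\psi$ is $D^jT_k\tilde\psi$.
\end{proof}

The next formula is known as well (see \cite[Section~5]{han17} and \cite{rs03}). We derive it directly from the two-scale identity satisfied by $Q$.

\begin{prop}\label{prop:dim}
Let $\Psi$ be a homogeneous Riesz wavelet with $V$ shift-invariant. Then
\begin{equation}\label{dim}
\dim_V=\Delta:=\sum_{j=1}^\infty\sum_{\psi\in\Psi}\big[\wh\psi((\dm^\tp)^j\cdot),\wh{\tilde\psi}((\dm^\tp)^j\cdot)\big]\quad\text{a.e.},
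\end{equation}
and the mean value of $\dim_V$ over a period is $s/(m-1)$.
\end{prop}

\begin{proof}
Let $\chi$ be multiplication by the indicator function of $K:=[1,2)^d$, and put $t(A):=\tr(\chi A\chi)$. If $A$ is the mixed frame operator of $\{x_i\}$ and $\{y_i\}$, then $\chi A\chi=\sum_i\la\cdot,\chi x_i\ra\chi y_i$. Hence $t(A)=\sum_i\int_Ky_i\overline{x_i}$, provided that either $x_i=y_i$ for all $i$ (the value $\infty$ being allowed) or $\sum_i(\|\chi x_i\|^2+\|\chi y_i\|^2)<\infty$. The shifts of $K$ tile $\dR$. So for Bessel systems $E(\Gamma),E(\tilde\Gamma)$ with $\sum_{g\in\Gamma}(\|g\|^2+\|\tilde g\|^2)<\infty$,
\begin{equation}\label{trace}
t(F_{\tilde\Gamma,\Gamma}T_{-y})=\sum_{g\in\Gamma}\la g,T_y\tilde g\ra,\qquad y\in\dR.
\end{equation}

Let $\Lambda$ be a Parseval generator of $V$, and let $P$ be the orthogonal projection onto $V$. As $\AS_-(\Psi)$ is a Riesz basis of $V$, we have $cP\le F^-_\Psi$ for some $c>0$. By \eqref{local},
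\[
c\sum_{\varphi\in\Lambda}\|\varphi\|^2=c\,t(P)\le t(F^-_\Psi)=\sum_{j=1}^\infty\int_{\dm^{-j}K}p_\Psi<\infty.
\]
The last sum is finite because the sets $\dm^{-j}K$ lie in one ball and have bounded overlap: they shrink to the origin, so $\dm^{-j}K\cap K=\emptyset$ for all large $j$.

By Lemma~\ref{lem:gen}(a), $Q=PQ=F_{Q^*\Lambda,\Lambda}$. Thus \eqref{trace} shows that
\[
\kappa(y):=t(QT_{-y})=\sum_{\varphi\in\Lambda}\la\varphi,T_yQ^*\varphi\ra
\]
is a bounded function on $\dR$. By Lemma~\ref{lem:dual} we also have $Q=F^-_{\tilde\Psi,\Psi}$, and therefore
\[
DQD^{-1}=Q+F_{\tilde\Psi,\Psi}.
\]
The left side is $F_{(Q^*\Lambda)^\uparrow,\Lambda^\uparrow}$. Applying \eqref{trace} to each term and using \eqref{TD}, we obtain
\[
m\,\kappa(\dm y)=\kappa(y)+\sum_{\psi\in\Psi}\la\psi,T_y\tilde\psi\ra.
\]
Since $\kappa$ is bounded and $m\ge2$, iteration gives
\begin{equation}\label{kappa}
\kappa(y)=\sum_{j=1}^\infty m^{-j}\sum_{\psi\in\Psi}\la\psi,T_{\dm^{-j}y}\tilde\psi\ra=\sum_{h\in H}\la h,T_y\tilde h\ra.
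\end{equation}
On the other hand, $Q$ commutes with shifts and fixes $\Lambda$, so $\kappa(k)=\sum_{\varphi\in\Lambda}\la\varphi,T_k\varphi\ra$ for $k\in\dZ$. The series $\dim_V=\sum_{\varphi\in\Lambda}[\wh\varphi,\wh\varphi]$ and $\Delta=\sum_{h\in H}[\wh h,\wh{\tilde h}]$ converge absolutely in $L_1(\mathbb T^d)$. By \eqref{bracket}, both have the Fourier coefficients $\kappa(k)$, which proves \eqref{dim}. By \eqref{kappa}, their mean value is $\kappa(0)=s\sum_{j\ge1}m^{-j}=s/(m-1)$.
\end{proof}

We are ready for \cite[Theorem~5.3]{han17}.

\begin{theorem}\label{thm:w}
Let $\Psi\subset L_2$ have $s<\infty$ elements. The following statements, in which $\Phi$ stands for a set of $r<\infty$ functions in $L_2$, are equivalent:
\begin{enumerate}
\item[(i)] $\Psi$ is a homogeneous Riesz wavelet, $V$ is shift-invariant, and $\dim_V$ equals a constant $r_1$ a.e.
\item[(ii)] There is a (necessarily unique) $\tilde\Psi$ such that $(\tilde\Psi,\Psi)$ is a homogeneous biorthogonal wavelet, and $\Delta$ in \eqref{dim} equals a constant $r_2$ a.e.
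\item[(iii)] There is a Riesz wavelet $\{\Phi;\Psi\}$ with $\si(\Phi)=V$.
\item[(iv)] $V$ is shift-invariant and there is a Riesz wavelet $\{\Phi;\Psi\}$.
\item[(v)] There is a biorthogonal wavelet $(\{\tilde\Phi;\tilde\Psi\},\{\Phi;\Psi\})$.
\item[(vi)] There is a Riesz wavelet $\{\Phi;\Psi\}$ satisfying \eqref{ref}.
\item[(vii)] $\Psi$ is a homogeneous Riesz wavelet, $V$ is shift-invariant, and \eqref{ref} holds for some $\Phi$ with $r\le s/(m-1)$.
\end{enumerate}
When they hold, $r_1=r_2=r=s/(m-1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:dim}, (i) and (ii) are equivalent, with $r_1=r_2=s/(m-1)$. In each of (iii)--(vi), Lemma~\ref{lem:hom} shows that $\Psi$ is a homogeneous Riesz wavelet. So in these items $V$ and $\si(\Phi)$ are both closed complements of $W$.

(i)\imply(iii). By (S3), $V$ has an orthonormal basis $E(\Phi)$ with $r=r_1$. Riesz bases of two complementary closed subspaces together form a Riesz basis of $L_2$, so $E(\Phi)\cup\AS_+(\Psi)$ is one.

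(iii)\imply(v). By Lemma~\ref{lem:dual}, $\AS_+(\tilde\Psi)$ is biorthogonal to $\AS_+(\Psi)$ and orthogonal to $V=\si(\Phi)$. It is therefore the part of the dual basis of $\AS_0(\Phi;\Psi)$ that corresponds to $\AS_+(\Psi)$. Each shift permutes $\AS_0(\Phi;\Psi)$, and hence permutes the dual basis in the same way. So the remaining part has the form $E(\tilde\Phi)$.

(v)\imply(vi). Biorthogonality gives $\si(\Phi)=\V_+(\tilde\Psi)^\perp$. Hence $D\si(\Phi)$ is the orthogonal complement of $\bigcup_{j\ge1}D^jE(\tilde\Psi)$, and so it contains $E(\Phi)$ and $E(\Psi)$.

(vi)\imply(iv). By \eqref{conseq}, $V\subseteq\si(\Phi)$. Two nested complements of $W$ coincide, so $V=\si(\Phi)$.

(iv)\imply(vii). The projection $Q$ commutes with shifts and maps the complement $\si(\Phi)$ of $W$ isomorphically onto $V$. Thus $E(Q\Phi)$ is a Riesz basis of $V$. By (S2) and Proposition~\ref{prop:dim}, $r=\dim_V=s/(m-1)$. Since $V\cup\si(\Psi)\subseteq DV$ by the definition of $V$, the set $Q\Phi$ satisfies \eqref{ref}.

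(vii)\imply(i). By \eqref{conseq} and (S1), $\dim_V\le r\le s/(m-1)$ a.e. The mean value of $\dim_V$ is $s/(m-1)$, so $\dim_V=r=s/(m-1)$ a.e.

No step changes the number $r$, and the last assertion follows.
\end{proof}

\end{document}
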